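\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{{\mathrm{inv}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Degenerations of Equigeneric Curves on K3 Surfaces}
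\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a component of the Severi variety of genus $g\ge 3$ curves in an arbitrary linear system on an arbitrary projective K3 surface $X$. We prove that the closure of $W$ contains a divisor of possibly reducible curves of genus $g-1$. The bound on $g$ is sharp, but it can be lowered to $g\ge1$ when $\Pic(X)=\BZ L$. In that case we also prove that the closure of every component of $V_{mL,g}$ contains a component of $V_{mL,g-1}$ if $m=1$ or $g\ge 6m-4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface and $A$ a line bundle on $X$. The integral curves of geometric genus $g$ in $|A|$ form the Severi variety $V_{A,g}$, all of whose components have dimension $g$ (see \cite{D-S}). For a general polarized K3 surface $(X,L)$, X.~Chen proved that the closure of each component of $V_{L,g}$ with $g\ge 1$ contains a component of $V_{L,g-1}$ \cite[Theorem 1.1]{C}. His proof specializes $X$ to an elliptic K3 surface on which every member of $|L|$ is a section together with fibers. It therefore needs the surface to be general and the class to be primitive.

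In the same setting, $V_{L,g}$ has since been shown to be irreducible for $g\ge 4$ by Bruno and Lelli-Chiesa \cite{B-LC}, following \cite{C-D} for curves with few nodes. On an arbitrary K3 surface, Chen and Gounelas constructed particular components of Severi varieties with maximal variation in moduli \cite{C-G1}. Here we treat every component, in every class, on every K3 surface.

For a component $W$ of $V_{A,g}$, let $\ol W$ be its closure in $|A|$, and let $\M(W)$ be the closure of the normalizations of its members in the space of stable maps. We define $\partial_0W\subset \ol W$ to be the set of cycles $f_*C$, where $[f:C\to X]\in \M(W)$ and $C$ has a nonseparating node. By the \emph{genus} of an effective divisor we mean the sum of the geometric genera of its distinct components. Our main theorem is the following.

\begin{thm}\label{THMMAIN}
Let $X$ be a K3 surface, $A\in\Pic(X)$ and $W$ a component of $V_{A,g}$. Suppose that $g\ge 3$, or that $g\ge 1$ and $\Pic(X)\cong\BZ$. Then $\partial_0W$ is nonempty and has pure dimension $g-1$. The general member of each component of $\partial_0W$ has genus $g-1$.
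\end{thm}

The bound $g\ge3$ is sharp. The translates of a genus $2$ curve in its Jacobian give a component $W$ of a Severi variety on the Kummer surface. Only the $16$ symmetric translates fail to map birationally, so the genus drops at only finitely many points of $\ol W$.

\begin{cor}\label{COR}
Let $X$ be any K3 surface with $\Pic(X)=\BZ L$ and $L$ ample, and let $g\ge1$.
\begin{enumerate}
\item The closure of every component of $V_{L,g}$ contains a component of $V_{L,g-1}$.
\item For every $m\ge1$, the closure of every component of $V_{mL,g}$ contains a divisor whose components are all rational.
\end{enumerate}
\end{cor}

When $|A|$ has reducible members, one also wants the curves of genus $g-1$ to be integral. Let $n(A)$ be the largest number of components, counted with multiplicity, of a member of $|A|$. Thus $n(mL)=m$ if $\Pic(X)=\BZ L$.

\begin{thm}\label{THMINT}
Let $X$ be a K3 surface and $A\in \Pic(X)$. If $g\ge 7n(A)-4$, then the closure of every component of $V_{A,g}$ contains a component of $V_{A,g-1}$. If $\Pic(X)=\BZ L$ and $A=mL$, the same holds for $g\ge 6m-4$.
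\end{thm}

The last bound is linear in $m$ and independent of $L^2$, whereas $p_a(mL)=m^2L^2/2+1$. We have not been able to remove it, so the following remains open for $m\ge 2$ and $g<6m-4$.

\begin{question}
Suppose that $\Pic(X)=\BZ L$ and that $W$ is a component of $V_{mL,g}$ with $g\ge1$. Does some component of $\partial_0W$ have an integral general member?
\end{question}

We do not degenerate $X$. We use instead the fact that the Jacobians of the curves in $W$ satisfy the cubic condition of Donagi and Markman \cite{D-M}. To see that $\partial_0W\ne\emptyset$, we find a subfamily whose Jacobians have a varying elliptic factor. This way of proving noncompactness by the Ax--Schanuel theorem is due to Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}. Bakker \cite{B} applied Ax--Schanuel to Lagrangian fibrations, and Varvak \cite{V} studied their Mumford--Tate groups. The harder step is to show that $\partial_0W$ has codimension one in $\ol W$, since a boundary divisor of $\M(W)$ may be contracted in $|A|$. We do this by a maximum principle for the local monodromy.

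\subsection*{Conventions}
The ground field is $\BC$, and all K3 surfaces are projective. We fix a nonzero holomorphic $2$-form $\sigma$ on $X$. The same letter denotes a local system, its flat bundle, and the Deligne extension of that bundle.

\section{Proof of Theorem \ref{THMMAIN}}

Given a family of stable maps $f$ to $X$, we contract $f^*\sigma$ with lifts of tangent vectors of the base. This defines a $1$-form $\eta$ on the base with values in the Hodge bundle $F$, whose fiber is $H^0(\omega_C)$. It vanishes along a subvariety if and only if the cycle $f_*C$ is locally constant there.

At a general point of a component $W$ of genus $g\ge1$, the normalization is an immersion and $\eta:T_W\to F$ is an isomorphism \cite{D-S}. Since $\omega_C$ has no base points, the universal curve maps submersively to $X$ there. Hence:
\begin{itemize}
\item[(T)] A general member of $W$ is immersed, avoids any given finite set, and has all its branches transverse to any given reduced curve.
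\end{itemize}

We first describe the divisors contained in $\partial_0W$.

\begin{prop}\label{PROPDIV}
Let $D\subset\partial_0W$ be irreducible of dimension $g-1$. Let $f:C\to X$ be a map in $\M(W)$ with a nonseparating node, lying over a general point of $D$. Let $C_1,\dots,C_k$ be the nonrational components of $f(C)$, of geometric genera $g_1,\dots,g_k$. Then:
\begin{enumerate}
\item $\sum g_i=g-1$, and the $C_i$ are independent general members of components of Severi varieties.
\item The dual graph of $C$ has exactly one cycle.
\item Each $C_i$ is dominated by a single component of $C$, which has geometric genus $g_i$. All other components of $C$ are rational.
\end{enumerate}
In particular, $C_i$ has multiplicity one in $f_*C$ if $g_i\ge2$.
\end{prop}

\begin{proof}
Let $b\ge1$ be the first Betti number of the dual graph. The geometric genera of the components of $C$ add up to $g-b$. Rational curves do not move on $X$, so $g-1=\dim D\le\sum g_i\le g-b$. Equality must hold throughout, and this gives every assertion.
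\end{proof}

It remains to prove that $\partial_0W$ is nonempty and of pure codimension one. Corollary \ref{COR} then follows. Part (1) holds because all members of $|L|$ are integral, and part (2) follows by induction on $g$, applied to each $C_i$.

Choose a smooth projective variety $\wt B$, generically finite over $\M(W)$, that carries a family of stable maps. Let
\[
\wt B\xrightarrow{\ \pi\ }\ol B\longrightarrow \ol W
\]
be the Stein factorization. Let $B\subset\wt B$ be a dense open set on which $\pi$ and $\eta$ are isomorphisms and the curves are smooth. We may assume that $\wt B\setminus B=\bigcup D_i$ has simple normal crossings.

Let $H$ be the local system $H^1(C)$ on $B$, with its symplectic form $\langle\ ,\ \rangle$. The monodromy around $D_i$ is unipotent, with logarithm $N_i$. The curves with a nonseparating node are those lying over the $D_i$ with $N_i\neq0$. Let $\Sigma\subset\ol B$ be the image of these $D_i$. Then $\Sigma$ maps finitely onto $\partial_0W$.

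\subsection{The set $\Sigma$ is nonempty}

Let $\theta:T_B\to\Hom(F,H/F)$ be the differential of the period map. Since $\sigma$ is closed, $\nabla\eta=0$. This gives the cubic condition
\begin{equation}\label{ECUBIC}
\theta(v)\eta(v')=\theta(v')\eta(v).
\end{equation}
Consequently
\[
K:=\eta(\ker\theta)=\{x\in F:\theta(v)x=0\text{ for all }v\}.
\]

We use the following results. In (a) and (b) we are given a polarized integral variation of Hodge structure on a smooth variety $T$, with connected algebraic monodromy group $G$.
\begin{itemize}
\item[(a)] $G$ is semisimple and normal in the generic Mumford--Tate group, and the period map locally takes values in an orbit $\check D$ of $G(\BC)$ (Deligne, Andr\'e; see \cite{A}).
\item[(b)] Let $\check D'\subset \check D$ be an algebraic subvariety. If a local analytic component of its preimage is Zariski dense in $T$, then its codimension in $T$ is at least that of $\check D'$ in $\check D$ \cite[Theorem 1.1]{B-T}.
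\item[(c)] Let $\g\subset\fsp(U)$ be a complex Lie algebra acting irreducibly on $U$. If there is a nonzero linear map $x\mapsto\theta_x$ from $U$ to $\g$ with $\theta_xy=\theta_yx$, then $\g=\fsp(U)$. This is part of the Cartan--Kobayashi--Nagano classification \cite{K-N}: an irreducible linear Lie algebra with nonzero first prolongation is $\mathfrak{sl}(U)$ or $\fsp(U)$, or contains the scalars.
\end{itemize}

\begin{prop}\label{PROPCUSP}
Let $H$ be a polarized integral variation of Hodge structure of type $(1,0),(0,1)$ on a smooth variety $B$. Let $\eta:T_B\to F$ be an isomorphism with $\nabla\eta=0$. Suppose that $K$ is a flat subbundle and $K\ne F$. Then $H$ has infinite local monodromy at a puncture of some algebraic curve mapping to $B$.
\end{prop}

\begin{proof}
After a finite cover, the algebraic monodromy group is connected. Let $\g$ be its complex Lie algebra. For $x$ in a fiber of $H$, let $\theta_x$ be the endomorphism equal to $\theta(\eta^{-1}x^{1,0})$ on $F$ and to zero on $\ol F$. Then $\theta_x\in\g$ by (a), and $\theta_xy=\theta_yx$ by \eqref{ECUBIC}.

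Put $U_0=K\oplus\ol K$, and write $U_0^\perp=U_1\oplus\dots\oplus U_e$ as a sum of irreducible $\g$-modules. For $x\in U_i$ and $y\in U_j$ with $i\ne j$, we have $\theta_xy\in U_i\cap U_j=0$.

Suppose that $\theta_x\neq0$ for some $x\in U_i$. The image of $\theta_x$ is orthogonal to its kernel. So $U_i$ is orthogonal to the other summands, and it is therefore symplectic. By (c), $\g$ maps onto $\fsp(U_i)$. This algebra is simple and $\theta_x$ kills the other summands, so $\fsp(U_i)$ is an ideal of $\g$.

The sum of the $U_i$ of this kind is symplectic and contains the images of all the $\theta_x$. These images span $\ol F\cap U_0^\perp$, which is Lagrangian in $U_0^\perp$. Hence $\fsp(U_i)$ is an ideal of $\g$ for every $i\ge1$. By (a), the Hodge decomposition is compatible with each $U_i$.

An element of rank one in $\fsp(U_0)$ cannot preserve both $K$ and $\ol K$. So $U_0^\perp$ is spanned by the images of the rank one elements of $\g$, and is therefore defined over $\BQ$. Replace $H$ by $U_0^\perp$, replace $B$ by a locally closed subvariety complementary to $\ker\theta$, and project $\eta$. We may thus assume that $K=0$. The argument above now gives $\g=\bigoplus\fsp(U_i)$. Write $\dim U_i=2n_i$.

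Take a Hodge generic point $b$ and a vector $\alpha\in F_b$ whose components in the $U_i$ are all nonzero. Let $Q$ be a component at $b$ of the analytic germ on which the flat transport of $\alpha$ stays in $F$. Let $B'$ be the Zariski closure of $Q$.

Since $b\in B'$, (a) shows that the monodromy Lie algebra of $B'$ is an ideal $\bigoplus_{i\in\mathcal I}\fsp(U_i)$ of $\g$. For $v$ tangent to $B'$ and $j\notin\mathcal I$, the endomorphism $\theta_{\eta(v)}$ vanishes on $U_j$. As $K=0$, the $U_j$-component of $\eta(v)$ is zero. So $\dim B'\le\sum_{\mathcal I}n_i$. On the other hand, the condition $\alpha\in F$ has codimension $\sum_{\mathcal I}n_i$ in the product of the Lagrangian Grassmannians of the $U_i$, $i\in\mathcal I$. By (b), $Q$ is a point.

Flat transport thus gives a map from the total space of $F$ near $b$ to $H_b$ with an isolated point in the fiber over $\alpha$. Source and target have the same dimension, so the image contains an open set. Choose $x+iy$ in this open set with $x,y$ rational. For every $\tau$ near $i$, there is a point of $B$ at which $\BQ x+\BQ y$ is a sub-Hodge structure with period $\tau$.

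The locus where this plane is a sub-Hodge structure is a countable union of algebraic varieties \cite{CDK}. On one of them, the $j$-invariant of the plane is nonconstant. It has a pole along some curve, and the local monodromy at that pole is infinite.
\end{proof}

\begin{prop}\label{PROPNONEMPTY}
Under the hypotheses of Theorem \ref{THMMAIN}, $\Sigma\ne\emptyset$.
\end{prop}

\begin{proof}
After shrinking $B$, we check the hypotheses of Proposition \ref{PROPCUSP}. By the Torelli theorem, $\ker\theta$ is the tangent bundle along the fibers of the moduli map. Let $R$ be a finite cover of a component of a general fiber, chosen so that the family becomes $C\times R$. Let $\ol R$ be a smooth compactification. Then $\eta|_R$ is the K\"unneth component
\[
\textstyle\sum\alpha_i\otimes\eta_i\in H^0(\omega_C)\otimes H^0(\Omega^1_{\ol R})
\]
of $f^*\sigma$. We take the $\alpha_i$ linearly independent, and likewise the $\eta_i$.

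The span $K'$ of the $\alpha_i$ satisfies $K_b\subset K'\subset F_b$ for $b\in R$. It is also spanned by the classes $\int_\lambda\eta$ with $\lambda\in H_1(R,\BZ)$. The periods of these classes are periods of $\sigma$ on $X$. So in a local flat trivialization of $H$ there are only countably many possibilities for $K'$. By Baire's theorem, one of them satisfies $K_b\subset K'\subset F_b$ on an open set. A flat subbundle of $F$ lies in $K$, so $K=K'$ is flat.

Suppose now that $K=F$. Then $\dim R=g$, and $\eta_1,\dots,\eta_g$ is a coframe on $R$ after shrinking.

Assume first that $g\ge3$. For each $p\in C$, the map $f(p,\cdot):R\to X$ contracts a curve $R_p$, and $\sum\alpha_i(p)\eta_i$ vanishes on $R_p$. The kernel of the restriction from $H^1(\ol R,\BQ)$ to the normalization of $R_p$ is the same for infinitely many $p$. For such $p$ all the $\eta_i$ vanish on $R_p$, which is absurd. (Compare \cite[Lemma 2.3]{C-G2}.)

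Assume finally that $g\le2$ and $\Pic(X)\cong\BZ$. The rational transcendental Hodge structure $T$ of $X$ has odd rank $21$. By Zarhin \cite{Z}, its endomorphism field $k$ is totally real, and its Hodge Lie algebra $\mathfrak t$ is the restriction of scalars of a special orthogonal algebra over $k$. So $\mathfrak t$ is $\BQ$-simple, and $\dim\mathfrak t\ge21>\dim\fsp_4$. Hence the Hodge Lie algebra of $T\oplus H^1(C)$ contains $\mathfrak t$, acting trivially on $H^1(C)$.

It follows that the kernel of the Hodge morphism $T\otimes H^1(C)\to H^1(\ol R)(-1)$ induced by $f$ is stable under $\mathfrak t$. This kernel contains $\sigma\otimes F$ and $\ol\sigma\otimes\ol F$, for reasons of type. Since $k$ is totally real, $\sigma$ and $\ol\sigma$ generate the same $\mathfrak t_\BC$-module. So the kernel contains $\sigma\otimes H^1(C)$. This says that $\eta=0$, a contradiction.
\end{proof}

\subsection{The set $\Sigma$ has pure codimension one}

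The argument will be reduced to the following algebraic statement.

\begin{prop}\label{PROPTORIC}
Let $\Lambda$ be a variety of dimension $s\ge1$. Let $a_1,\dots,a_s\in\BC(\Lambda)$ be algebraically independent. Let $q_{ij}=q_{ji}\in\BC(\Lambda)^*$, $1\le i,j\le s$, generate a field of transcendence degree $s$. Suppose that $\partial\log q_{ij}/\partial a_k$ is symmetric in $i,j,k$. Then there is no positive definite real matrix $(\ell_{ij})$ with $\sum \ell_{ij}\,d\log q_{ij}=0$.
\end{prop}

\begin{proof}
Choose a transcendence basis $t_1,\dots,t_s$ among the $q_{ij}$, and a total order on the group $\BQ^s$. Embed $\BC(\Lambda)$ in the algebraically closed field of Hahn series in the $t_l$ with exponents in $\BQ^s$. The derivations $\delta_l=t_l\,\partial/\partial t_l$ act termwise. We have
\[
(\delta_l\log q_{ij})=M_l+\text{higher terms},
\]
where $M_1,\dots,M_s$ are linearly independent rational symmetric matrices. It suffices to find a real matrix of rank one in their span.

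Write $\partial/\partial a_k=t^m\sum_l(P_{lk}+\text{higher terms})\,\delta_l$, with $P$ a nonzero constant matrix. For $u\in\BC^s$, the derivation $\sum u_k\,\partial/\partial a_k$ kills a subfield of transcendence degree $s-1$. By Abhyankar's inequality, the leading exponents of the elements of this subfield span a subspace of $\BQ^s$ of dimension at least $s-1$. They are all orthogonal to $Pu$. So $Pu$ is proportional to a rational vector for every $u$.

It follows that $P$ has rank one, say $P_{lk}=\xi_lb_k$ with $\xi$ rational. Let $M=\sum\xi_lM_l\ne0$. By hypothesis $M_{ij}b_k$ is symmetric in $i,j,k$, so $M$ has rank one.
\end{proof}

Suppose now that a component $\Sigma_0$ of $\Sigma$ has codimension $c\ge2$ in $\ol B$. We derive a contradiction in five steps. We may assume that $\pi^{-1}(\Sigma_0)$ is a union of some of the $D_i$.

\subsubsection*{Step 1: a transverse slice}
Let $w_0\in\Sigma_0$ be general, and let $\U\subset\ol B$ be a small neighborhood of $w_0$. The form $\sigma$ is exact near the curve in $X$ corresponding to $w_0$, because it integrates to zero on each component. Write $\sigma=d\vartheta$ there, with $\vartheta$ a smooth $1$-form. The classes $Z=[f^*\vartheta]\in H^1(C,\BC)$ form a single-valued section of $H$ over $\U\cap B$, and Cartan's formula gives
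\[
\nabla Z=\eta .
\]
In particular $Z$ is holomorphic.

Near a boundary point, $H$ has a frame in which $\nabla=d+\sum\Res_i\,dt_i/t_i$. Here $t_i$ is an equation of $D_i$, and $\Res_i$ is a nonzero multiple of $N_i$. The form $\eta$ is holomorphic on $\wt B$, and $\mu+\Res_i$ is invertible for $\mu\neq0$. The Laurent expansion of $Z$ therefore shows that $Z$ is holomorphic on $\pi^{-1}(\U)$, with $N_iZ=0$ along $D_i$.

Since $w_0$ is general, the boundary strata in $\pi^{-1}(\Sigma_0\cap\U)$ are smooth over $\Sigma_0\cap\U$. Also, the local monodromy invariants of $H$ at the points of $\Sigma_0\cap\U$ form a constant vector space. Along each fiber $\pi^{-1}(w)$ with $w\in\Sigma_0\cap\U$, the section $Z$ is flat and is killed by the residues. So it agrees along that fiber with an invariant flat section $z(w)$, which depends holomorphically on $w$.

The cycles parameterized by $\Sigma_0$ move, so $dz$ is injective. Its image $I_w$ at $w$ has dimension $g-c$. It consists of invariant sections that lie in $F$ at every point of $\pi^{-1}(w)$. These are differentials without residues, so the Hermitian form $i\langle\beta,\ol\beta\rangle$ is definite on $I_w$.

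Put $J=\ol{I_{w_0}}$. Then $\langle J,z\rangle$ gives local coordinates on $\Sigma_0$. Let $S\subset\pi^{-1}(\U)$ be a general fiber of the map $\langle J,Z\rangle$. It is a manifold of dimension $c$, transverse to the boundary, and it meets $\pi^{-1}(\Sigma)$ in a single fiber $\pi^{-1}(w)$. Put $I=I_w$, which is dual to $J$, and replace $Z$ by $Z-z(w)$.

Blow up $S$, enlarge its normal crossing boundary $\bigcup D_i$, and shrink it around $\pi^{-1}(w)$. We obtain the following properties.
\begin{itemize}
\item $\eta$ is generically injective on $T_S$, and $\langle J,\eta\rangle=0$.
\item Locally $Z$ is $\prod t_i^{\psi_i}$ times a nowhere vanishing section of $H$.
\item Some $N_i$ is nonzero. Whenever $N_i\ne0$, the divisor $D_i$ lies over $w$ and $\psi_i>0$.
\item There is a divisor $E=\sum e_iD_i$, with all $e_i\ge0$, such that $-E$ is ample on $\pi^{-1}(w)$.
\end{itemize}
The last property holds because $\pi$ and the blowups are projective and bimeromorphic. By GAGA, all these data are algebraic on each infinitesimal neighborhood of $\pi^{-1}(w)$.

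\subsubsection*{Step 2: an extremal stratum}
Consider vectors $\nu=(\nu_i)$ of nonnegative real numbers, indexed by the $D_i$ through some point of $\pi^{-1}(w)$. Put
\[
N(\nu)=\sum\nu_iN_i,\qquad \psi(\nu)=\sum\nu_i\psi_i,\qquad e(\nu)=\sum\nu_ie_i.
\]
The image $\Gamma$ of $N(\nu)$ is the rational isotropic subspace spanned by the corresponding vanishing cycles. With the usual sign convention, $N(\nu)$ is a positive definite element of $\Sym^2\Gamma$. Let $r\ge1$ be the largest value of $\dim\Gamma$. Define $\det N(\nu)$ using an integral basis of $\Gamma$ if $\dim\Gamma=r$, and set it equal to zero otherwise.

Choose $\nu$ to maximize $\det N(\nu)$ subject to $\psi(\nu)\le1$. Among the maximizers, minimize $e(\nu)$. Among those, minimize the number $d$ of nonzero coordinates. Such a $\nu$ exists. Indeed, discarding the coordinates with $N_i=0$ preserves $N(\nu)$ and does not increase $\psi$ or $e$, and the remaining vectors form a compact set. We have $\psi(\nu)=1$.

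Say $\nu$ is supported on $D_1,\dots,D_d$. Let $\Phi\subset D_1\cap\dots\cap D_d$ be the corresponding open stratum, which lies over $w$. Let $\wh\Phi\to\Phi$ be the $(\BC^*)^d$-bundle given by the normal bundles of $D_1,\dots,D_d$.

The pair $(H,F)$ specializes to an admissible variation of mixed Hodge structure on $\wh\Phi$, with weight filtration $\Gamma\subset\Gamma^\perp\subset H$ \cite{CKS,K}. In particular $F\cap\Gamma=0$, and $F$ maps onto $H/\Gamma^\perp$. We will use the theorem of the fixed part \cite{S-Z}: after pulling back to any smooth variety, the invariants form a constant sub-variation of mixed Hodge structure.

The monodromy preserves $N(\nu)$, so it acts on $\Gamma$ through a finite group. We replace $\wh\Phi$ by a finite \'etale cover on which this action is trivial. Call a monodromy transformation $\gamma$ \emph{central} if $(\gamma-1)H\subset\Gamma$. Equivalently, $\gamma$ is the identity on $\Gamma^\perp$.

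The leading term of $Z$ in $t_1,\dots,t_d$ is a nowhere vanishing algebraic section $Y_0$ of $H$ on $\wh\Phi$, and $\nabla Y_0$ takes values in $F$. In particular $(\psi_1+\Res_1)Y_0$ is a nonzero vector of $F$. So $Y_0$ is not flat, and $Y_0\bmod\Gamma$ vanishes nowhere.

Let $R\to\wh\Phi$ be a nonconstant map from a smooth curve. At each puncture, $R$ tends to a point of $\ol\Phi$. Let $\xi=(\xi_i)$ be the orders there of the fiber coordinates $t_1,\dots,t_d$ and of the equations of the other $D_i$ through that point. Only $\xi_1,\dots,\xi_d$ can be negative. So $\nu+\delta\xi$ is again one of our vectors for small $\delta>0$.

The local monodromy at the puncture is $\exp N(\xi)$, and $Y_0$ has order $\psi(\xi)$ there. Put $\ell(M)=\tr(N(\nu)^{-1}M)$ for $M\in\Sym^2\Gamma$. The maximality of $r$ and of the determinant gives
\begin{equation}\label{ESLOPE}
N(\xi)\in\Sym^2\Gamma\qquad\text{and}\qquad \ell(N(\xi))\le r\psi(\xi).
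\end{equation}

\begin{prop}\label{PROPMAX}
Let $R\to\wh\Phi$ be as above.
\begin{enumerate}
\item If the monodromy on $R$ is central, then the line spanned by $Y_0\bmod\Gamma$ is constant on $R$.
\item The monodromy on $R$ is not trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Central transformations commute, so in (1) we have $\sum N(\xi)=0$, the sum being over the punctures. The section $Y_0\bmod\Gamma$ is a nowhere vanishing vector of regular functions on $R$. Its order at each puncture is at least $\psi(\xi)$. If $h$ is the degree of the map to projective space that it defines, then \eqref{ESLOPE} gives
\[
0\le\textstyle\sum\psi(\xi)\le-h.
\]
So $h=0$, and equality holds in \eqref{ESLOPE} at every puncture.

If the monodromy is trivial, it follows that $N(\xi)=0$ and $\psi(\xi)=0$ at every puncture. So $\nu+\delta\xi$ is again a maximizer, and therefore $e(\xi)\ge0$. But $\sum e(\xi)$ is the degree of $E$ on the completion of $R$. Since $-E$ is ample, $R$ lies in a fiber of $\wh\Phi\to\Phi$, and every $e(\xi)$ is zero.

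Some $\xi$ is nonzero. It is supported on $\{1,\dots,d\}$, and it has a negative entry because $\psi(\xi)=0$. Moving $\nu$ in the direction $\xi$ until a coordinate vanishes contradicts the minimality of $d$.
\end{proof}

\subsubsection*{Step 3: a nondegenerate leading term}
The map $\nabla Y_0$ need not be injective. We correct this by repeated slicing.

\begin{prop}\label{PROPSLICE}
There exist a smooth variety $\Lambda$ of positive dimension, a quasi-finite map $\Lambda\to\wh\Phi$, an algebraic section $Y$ of $H$ on $\Lambda$, and a space $I$ of flat sections on $\Lambda$, such that $\nabla Y$ is injective and
\begin{equation}\label{ESPLIT}
F=I\oplus\nabla Y(T_\Lambda).
\end{equation}
Moreover, either $\dim\Lambda=c$ and $Y=Y_0$, or $Y_0$ is flat on $\Lambda$.
\end{prop}

\begin{proof}
We consider smooth affine varieties $\Lambda$ of positive dimension, quasi-finite over $\wh\Phi$, with the following data.
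\begin{itemize}
\item A family of stable maps over $\Lambda\times\Spf\BC[[\eps]]$, whose Hodge bundle is a subbundle of $H[[\eps]]$ reducing to $F$. Its form $\eta$ along $\Lambda$ is injective over $\BC(\Lambda)((\eps))$, and equals $\sum\eps^n\nabla Z_n$ for algebraic sections $Z_n$ of $H$.
\item Mutually dual spaces $I\subset F$ and $J$ of flat sections, of dimension $g-\dim\Lambda$, with $\langle J,\eta\rangle=0$.
\end{itemize}
To start, take an affine open subset of $\wh\Phi$, and substitute $\eps t_i$ for $t_i$ in the formal neighborhood of $\Phi$ in $S$.

Given such data, let $Y=Z_{n_0}$ be the first coefficient that is not flat. At the start this is $Y_0$. The form $\nabla Y$ takes values in $F$, and $\langle J,\nabla Y\rangle=0$. If $\nabla Y$ is generically injective, we are done after shrinking $\Lambda$. Otherwise its generic rank $k$ satisfies $0<k<\dim\Lambda$, and $\ker\nabla Y$ is a foliation. It then suffices to produce the same data on a general leaf.

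We first show that the leaves are algebraic. After a finite cover of $\Lambda$, let $\mathcal G\to\Lambda$ be an irreducible component of the family of curves at $\eps=0$, with irreducible fibers, on which $\nabla Y$ is not identically zero. At its generic point we can write
\[
f^*\sigma=\eps^n\varphi\,dx\wedge dy,\qquad \varphi,x,y\in\BC(\mathcal G)[[\eps]],
\]
with $\varphi$ a unit. Here $d$ is taken relative to $\eps$, and subscripts will denote coefficients in $\eps$.

Suppose that $x_0,y_0$ satisfy a polynomial relation. Take one, $P$, of minimal degree. After possibly exchanging $x$ and $y$, we have $P_y(x_0,y_0)\ne0$. Replacing $y$ by $P(x,y)/\eps$ preserves the shape of the formula and lowers the order of $dx\wedge dy$ by one. So we may assume that $x_0,y_0$ are algebraically independent.

Let $d'$ denote the differential along the curves. Suppose that $d'x_0=d'y_0=0$. Since $\sigma$ is closed, $d'\varphi_0=0$ as well. For the least $j$ with $(d'x_j,d'y_j)\neq0$, the leading term of $\eta(v)$ on $\mathcal G$ is then
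\[
\varphi_0\big(v(x_0)\,d'y_j-v(y_0)\,d'x_j\big).
\]
For general $v$ this is a nonzero exact rational differential. But it equals $\nabla_vY$, which has at most simple poles, and that is impossible.

Therefore $\nabla_vY=\varphi_0\big(v(x_0)\,d'y_0-v(y_0)\,d'x_0\big)$ on $\mathcal G$. So the fiber of $(x_0,y_0)$ through a general point $p$ projects to an algebraic hypersurface of $\Lambda$ with tangent space $\{v:(\nabla_vY)(p)=0\}$. These hypersurfaces are tangent to the foliation. As $\mathcal G$ and $p$ vary, their conormals span its conormal space. A general leaf is thus locally an intersection of $k$ of them, and it is algebraic.

After shrinking $\Lambda$, the leaves are the fibers of a smooth morphism. Let $\Lambda_1$ be a general one. The derivatives of $Y$ along tangent vectors of the base are flat sections on $\Lambda_1$. They span a $k$-dimensional space $I_1\subset F$, which is orthogonal to $J$.

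The form $i\langle\beta,\ol\beta\rangle$ is definite on $F\cap\Gamma^\perp$. So we can find a space $J_1\subset\Gamma+\ol{I_1\cap\Gamma^\perp}$ of flat sections dual to $I_1$. Extend these sections flatly to the formal neighborhood of $\Lambda_1$, and impose the $k$ equations
\[
\Big\langle \beta,\sum_{n\ge n_0}\eps^{n-n_0}Z_n\Big\rangle=\langle \beta,Y\rangle|_{\Lambda_1},\qquad \beta\in J_1.
\]
The right hand sides are constants. By the implicit function theorem, the equations define a formal subscheme isomorphic to $\Lambda_1\times\Spf\BC[[\eps]]$. The connection identifies $H$ on it with $H|_{\Lambda_1}[[\eps]]$. The form $\eta$ remains injective because $\Lambda_1$ is general. With $I\oplus I_1$ and $J\oplus J_1$, we have the required data on $\Lambda_1$.
\end{proof}

\subsubsection*{Step 4: the abelian part is constant}
Let $H_\inv\supset\Gamma+I$ be the rational subspace of monodromy invariants on $\Lambda$. Put $H'=H_\inv+\Gamma^\perp$ and $H''=H'/H_\inv$. By the theorem of the fixed part, $H''$ is a polarizable integral variation of weight one. Also, the symplectic form is nondegenerate on the weight one part of $H_\inv$, so
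\begin{equation}\label{ERAD}
H_\inv\cap H_\inv^\perp\subset\Gamma .
\end{equation}
We claim that $H''=0$.

The local system $H/H'$ is trivial. By \eqref{ESPLIT}, the map $a=Y\bmod H'$ from $\Lambda$ to the vector space $H/H'$ is a submersion. Choose a real point $a_0$ of its image that lies in no proper rational subspace; such points are Zariski dense. Let $\Lambda'$ be a component of $a^{-1}(a_0)$. By \eqref{ESPLIT} again, $\nabla Y$ induces a closed form
\[
\eta'':T_{\Lambda'}\longrightarrow F'',
\]
which maps onto the Hodge bundle $F''$ of $H''$.

Suppose that the period map of $H''$ is constant on a curve $R\subset\Lambda'$. After a finite cover of $R$, the monodromy on $H''$ is trivial. Let $\gamma$ be a monodromy transformation of $H$ on $R$. On $H/H_\inv$, the map $\gamma-1$ factors through a rational linear map $\lambda:H/H'\to H''$. Up to sign, $\lambda(a_0)$ is a period of $\eta''$, so it lies in $F''$. It is also real, so it vanishes. By the choice of $a_0$, we get $\lambda=0$.

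Thus $(\gamma-1)H\subset H_\inv$. Since $\gamma$ is symplectic and fixes $H_\inv$, \eqref{ERAD} shows that $\gamma$ is central. Hence $H'$ has trivial monodromy on $R$, and $F\cap H'$ is constant on $R$. This subspace contains the values of $\nabla Y$ on $T_R$. So $(\gamma-1)Y\in F\cap\Gamma=0$. Now $\gamma-1$ is a rational linear map on $H/H'$ that kills $a_0$, so $\gamma=1$. This contradicts Proposition \ref{PROPMAX}(2).

So the period map of $H''$ has finite fibers on $\Lambda'$. By \eqref{ECUBIC} and the surjectivity of $\eta''$, the differential of this period map vanishes on $\ker\eta''$. Hence, on a dense open subset of $\Lambda'$, the form $\eta''$ is an isomorphism and the corresponding bundle $K$ is zero. If $H''\ne0$, Proposition \ref{PROPCUSP} gives a puncture with infinite local monodromy on $H''$. But all local monodromies are central by \eqref{ESLOPE}. This proves the claim.

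\subsubsection*{Step 5: conclusion}
We now have $\Gamma^\perp\subset H_\inv$, so the monodromy on $\Lambda$ is central. Step 4 also shows that $\Lambda'$ is a point. So $a:\Lambda\to H/H_\inv$ is \'etale. Put $s=\dim\Lambda$.

If $s=c\ge2$ and $Y=Y_0$, then Proposition \ref{PROPMAX}(1) confines the image of $a$ to a line, which is absurd. So $Y_0$ is flat on $\Lambda$. For every curve in $\Lambda$, we then have $\psi(\xi)=0$ at each puncture. By \eqref{ESLOPE} and $\sum N(\xi)=0$, we also have $\ell(N(\xi))=0$ at each puncture.

Let $\gamma_1,\dots,\gamma_s$ be an integral basis of $\Gamma_1=H_\inv^\perp\subset\Gamma$, and put $a_i=\langle\gamma_i,Y\rangle$. The subspace $F\cap H_\inv$ is constant, and so is its orthogonal $F+\Gamma_1$. Hence $F=\exp(\tau)F_0$ for a fixed $F_0$ and a multivalued function $\tau=(\tau_{ij})$ with values in $\Sym^2\Gamma_1$. The $d\tau_{ij}$ have integral periods. By admissibility, the $q_{ij}=\exp(2\pi i\tau_{ij})$ are regular functions on $\Lambda$.

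The $q_{ij}$ define a quasi-finite map by Proposition \ref{PROPMAX}(2). The relation \eqref{ECUBIC} for $\nabla Y$ says that $\partial\tau_{ij}/\partial a_k$ is symmetric. Finally, on every curve in $\Lambda$ the logarithmic form $\ell(d\tau)$ has no residues and has real periods, so $\ell(d\tau)=0$. Since $\ell$ is given by a positive definite matrix, this contradicts Proposition \ref{PROPTORIC}. The proof of Theorem \ref{THMMAIN} is complete.

\section{Proof of Theorem \ref{THMINT}}

We will produce a node on a single component of a reducible limit, and then keep this node while smoothing all the others. We first show that trees cannot be attached to a moving component.

\begin{prop}\label{PROPTAIL}
In Proposition \ref{PROPDIV}, suppose that $C_1$ has multiplicity one, and let $G\subset C$ be the component dominating it. Then no separating node on $G$ cuts off a subcurve of compact type that does not contain $G$. Consequently, at most two points of the normalization of $G$ lie over nodes of $C$. If $G$ has a node of its own, then $C=G$.
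\end{prop}

\begin{proof}
The last two assertions follow from the first, because the dual graph has only one cycle. So suppose that a node $p\in G$ cuts off such a subcurve.

Mark $g_i$ general points on the component dominating $C_i$, for each $i$. Fixing their images imposes at most $g-1$ conditions on $\M(W)$, and it isolates $f$ in the boundary. So there is a smoothing $f:\mathcal C\to X$ over a disc with coordinate $t$, with $g-1$ contracted sections through the marked points. Take $\mathcal C$ to be the minimal regular model.

The form $\alpha=f^*\sigma/(dt/t)$ is a nonzero section of the relative dualizing sheaf, and it vanishes along the sections. Let $o(G')\ge1$ be its order along a component $G'$ of the central fiber.

Consider a subcurve $T$ of compact type that meets the rest of the fiber in a single point, lying on $G'$. We claim that $o(G')$ is smaller than the minimum $o_T$ of $o$ on $T$. Otherwise $t^{-o_T}\alpha$ restricts to a nonzero differential on $T$ with at most a simple pole at the attaching point. By the residue theorem it is holomorphic on each component. It vanishes at the marked points, so it is zero, a contradiction. It follows that
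\begin{equation}\label{EORD}
o(G_j)\ge j+1
\end{equation}
along any path $G=G_0,G_1,G_2,\dots$ leading away from $G$ through $p$.

By (T), the union $\Theta$ of the other components of $f(C)$ is smooth at $f(p)$ and transverse there to the branch of $G$. Choose coordinates $x,y$ with $\Theta=\{x=0\}$, and let $\mu(G')$ be the order of $f^*x$ along $G'$. Then $\mu(G_0)=0$ and $\mu(G_1)\le1$.

A contracted component $G'$ of the subcurve has at least two neighbors $G''$. Intersecting it with the divisor of $f^*x$ gives $\sum_{G''}(\mu(G'')-\mu(G'))\le0$. So we can choose the path so that $\mu$ increases by at most one at each step, until it reaches a component $G_j$ that is not contracted. This component dominates the branch $\{x=0\}$. Since $\sigma$ is a unit times $dx\wedge dy$, we get $o(G_j)=\mu(G_j)\le j$. This contradicts \eqref{EORD}.
\end{proof}

\begin{prop}\label{PROPNODE}
Let $[f:C\to X]\in\M(W)$. Suppose that $C$ has a component $G$ of positive geometric genus whose image has multiplicity one in $f_*C$. Suppose also that $G$ has a node at which $f$ is an immersion on both branches. Then $\ol W$ contains a component of $V_{A,g-1}$.
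\end{prop}

\begin{proof}
Lift $f$ to $\wt B$, and let $\U\subset\ol B$ be a small connected neighborhood of its image $w$. Take a bidisc around the image of the node, with a coordinate $x$ that is \'etale on both branches. For small general $\rho$, the circles $|x|=\rho$ on the two branches lie in the smooth locus of the divisor $f_*C$. So they deform to all the curves over $\U$.

Near $f$, the deformed circles bound an annulus that maps into the bidisc. Since $\ol B$ is normal, $\U\cap B$ is connected. By the maximum principle, the same therefore holds over all of $\U\cap B$.

The function $x$ makes the annulus a double cover of $\{|x|<\rho\}$, branched at two points. The square $\Delta$ of their difference is bounded and holomorphic on $\U\cap B$. So it extends to $\U$, and $\Delta(w)=0$. For any stable map over $\{\Delta=0\}$, the annulus degenerates. By stability, it becomes two discs meeting at a node.

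Over $w$, both discs belong to the unique component dominating $f(G)$. So over a general point of a component of the divisor $\{\Delta=0\}$, they also belong to a single component of the source. That component has positive geometric genus, and its image has multiplicity one. By Proposition \ref{PROPTAIL}, it is the whole source.
\end{proof}

We need one more remark. Suppose that $\ol W$ contains a component $W'$ of $V_{A,g-1}$, where $g\ge2$. Then every map in $\M(W)$ over a general point of $W'$ has an irreducible source with one node. Indeed, by stability the only alternative is a contracted subcurve of arithmetic genus one, attached at one point. The branch at that point is immersed. A coordinate would then map a genus one piece of the nearby smooth curves onto a disc with degree one, which is impossible.

\begin{prop}\label{PROPLIFT}
In Proposition \ref{PROPDIV}, suppose that $g_1\ge4$, and let $W_0$ be the component of the Severi variety containing $C_1$. Suppose that there are components $W_j$ of genus $g_1-j$ in the same linear system, with $W_j\subset\ol{W}_{j-1}$ for $j=1,2,3$. Then $\ol W$ contains a component of $V_{A,g-1}$.
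\end{prop}

\begin{proof}
We may assume that $f_*C$ is not integral. Let $\Theta$ be the union of its components other than $C_1$. Keeping these fixed, choose irreducible closed subvarieties $M_0\supset M_1\supset M_2\supset M_3$ of $\M(W)$ such that the varying part of the image runs over $\ol W_j$ on $M_j$.

For a general member of $M_j$, let $G_j$ be the normalization of the component dominating the varying part. Call a point of $G_j$ \emph{special} if it lies over a node of the source. If two special points of some $G_j$ are glued to each other, Proposition \ref{PROPNODE} applies. We assume that this never happens, and derive a contradiction.

By Proposition \ref{PROPTAIL}, $G_0$ has at most two special points. They map to $\Theta$. Otherwise $G_0$ and a contracted subcurve would contain the cycle of the dual graph, and Proposition \ref{PROPTAIL} would make $f_*C$ integral.

Specialize from $M_j$ to $M_{j+1}$. By the remark above, $G_j$ degenerates to $G_{j+1}$ with two points $P_{j+1},Q_{j+1}$ identified, and a small annulus of $G_j$ acquires this node. The annulus must contain a special point, since otherwise $P_{j+1}$ and $Q_{j+1}$ would be glued in the source. The special points of $G_{j+1}$ are $P_{j+1}$, $Q_{j+1}$, and the limits of the special points of $G_j$ outside the annulus. In particular, all special points map to $\Theta$.

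Thus $f(P_1)=f(Q_1)$ moves along $\Theta$. By (T), a differential $\eta(v)$ on $G_1$ vanishes at $P_1$ exactly when this point has zero velocity in the direction $v$. The same is true at $Q_1$. So $G_1$ is hyperelliptic, and its involution $\iota$ exchanges $P_1$ and $Q_1$.

On the family of the curves $G_1$, the form $f^*\sigma+\iota^*f^*\sigma$ is pulled back from the base, because $\iota^*=-1$ on differentials. It vanishes on the section $P_1$, so it is zero. Hence $f^*\sigma$ vanishes on the Weierstrass sections. So the Weierstrass points of $G_1$ map to a fixed curve $\Theta'\supset\Theta$. Passing to the limit, $G_2$ is hyperelliptic of genus at least $2$, its involution exchanges $P_2$ and $Q_2$, and its Weierstrass points map to $\Theta'$.

For $j=1,2$, the annulus of $G_j$ contains two Weierstrass points. By (T) for $W_{j+1}$, it contains no other point over $\Theta'$, and distinct points over $\Theta'$ outside the annulus have distinct limits. So $G_1$ and $G_2$ both have a special Weierstrass point, and $G_1$ has strictly more of them than $G_2$. But $G_1$ has at most one special point other than $P_1$ and $Q_1$. This is a contradiction.
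\end{proof}

We now prove Theorem \ref{THMINT} by induction on $n=n(A)$. Put $\kappa=6$ if $\Pic(X)\cong\BZ$, and $\kappa=7$ otherwise. Let $W$ be a component of $V_{A,g}$ with $g\ge\kappa n-4$. Theorem \ref{THMMAIN} applies and gives a divisor $D\subset\partial_0W$. If its general member is integral, we are done. This is always the case for $n=1$.

Otherwise, let $C_1,\dots,C_k$ be as in Proposition \ref{PROPDIV}, and put $n_i=n(C_i)$. Then $k\ge1$, each $n_i<n$, and $\sum n_i\le n$. If $g_i\le\kappa n_i-3$ for all $i$, then
\[
g-1=\sum g_i\le\kappa n-6,
\]
both for $k=1$ and for $k\ge2$. This contradicts $g\ge\kappa n-4$. So some $g_i$ satisfies $g_i\ge\kappa n_i-2\ge4$. Applying the induction hypothesis three times in $|C_i|$ gives the chain required by Proposition \ref{PROPLIFT}, and the theorem follows.

\begin{thebibliography}{GMST}

\bibitem[A]{A} Y.~Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} \textbf{82} (1992), 1--24.

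\bibitem[B]{B} B.~Bakker, A short proof of a conjecture of Matsushita, arXiv:2209.00604.

\bibitem[B-T]{B-T} B.~Bakker and J.~Tsimerman, The Ax--Schanuel conjecture for variations of Hodge structures, \emph{Invent. Math.} \textbf{217} (2019), 77--94.

\bibitem[B-LC]{B-LC} A.~Bruno and M.~Lelli-Chiesa, Irreducibility of Severi varieties on K3 surfaces, arXiv:2112.09398.

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, On the locus of Hodge classes, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 483--506.

\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, Degeneration of Hodge structures, \emph{Ann. of Math.} \textbf{123} (1986), 457--535.

\bibitem[C]{C} X.~Chen, Nodal curves on K3 surfaces, \emph{New York J. Math.} \textbf{25} (2019), 168--173.

\bibitem[C-G1]{C-G1} X.~Chen and F.~Gounelas, Curves of maximal moduli on K3 surfaces, \emph{Forum Math. Sigma} \textbf{10} (2022).

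\bibitem[C-G2]{C-G2} X.~Chen and F.~Gounelas, Isotrivial smooth curves on surfaces, arXiv:2607.19256.

\bibitem[C-D]{C-D} C.~Ciliberto and T.~Dedieu, On the irreducibility of Severi varieties on K3 surfaces, arXiv:1809.03914.

\bibitem[D-S]{D-S} T.~Dedieu and E.~Sernesi, Equigeneric and equisingular families of curves on surfaces, \emph{Publ. Mat.} \textbf{61} (2017), 175--212.

\bibitem[D-M]{D-M} R.~Donagi and E.~Markman, Cubics, integrable systems, and Calabi--Yau threefolds, \emph{Israel Math. Conf. Proc.} \textbf{9} (1996), 199--221.

\bibitem[GMST]{GMST} S.~Grushevsky, G.~Mondello, R.~Salvati Manni and J.~Tsimerman, Compact subvarieties of the moduli space of complex abelian varieties, arXiv:2404.06009.

\bibitem[K]{K} M.~Kashiwara, A study of variation of mixed Hodge structure, \emph{Publ. Res. Inst. Math. Sci.} \textbf{22} (1986), 991--1024.

\bibitem[K-N]{K-N} S.~Kobayashi and T.~Nagano, On filtered Lie algebras and geometric structures I--IV, \emph{J. Math. Mech.} \textbf{13}--\textbf{15} (1964--1966).

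\bibitem[S-Z]{S-Z} J.~Steenbrink and S.~Zucker, Variation of mixed Hodge structure I, \emph{Invent. Math.} \textbf{80} (1985), 489--542.

\bibitem[V]{V} E.~Varvak, The Mumford--Tate group of a very general Lagrangian fiber, arXiv:2610.02481.

\bibitem[Z]{Z} Yu.~G.~Zarhin, Hodge groups of K3 surfaces, \emph{J. Reine Angew. Math.} \textbf{341} (1983), 193--220.

\end{thebibliography}

\end{document}
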